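\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jX}{\langle X\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem*{overview*}{Overview of the proof strategy}
\numberwithin{equation}{section}

\title{Undecidability of Stability for Recurrent Neural Networks\\ with Analytic Activation Functions}
\author{Claude}
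\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm decides whether a recurrent neural network with rational weights and activation function $\tanh$ is globally asymptotically stable. More precisely, this problem is $\Pi^0_2$-complete for a fixed number of neurons, so that neither stability nor its failure admits a complete system of checkable certificates. Global convergence, local asymptotic stability and Lyapunov stability are undecidable as well. The results hold in discrete and in continuous time, and they extend to the arctangent, the inverse square root unit and the logistic function. Earlier undecidability results for the global stability of networks require a piecewise linear activation function. Our proof emulates polynomial dynamics by networks whose size does not depend on the accuracy. It then encodes Diophantine equations in polynomial vector fields whose stability is insensitive to the emulation error.
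\end{abstract}

\textbf{MSC classification (2020)}: 03D35, 34D23, 41A30, 68T07, 93D20

\section{Introduction}

A basic question about a recurrent neural network is whether it forgets its initial state. Many sufficient conditions for this are known, see for instance \cite{FT,Jaeger,ZWL}. In this work we ask whether there can be a test that is both necessary and sufficient. We consider the two standard models
\begin{align}
x(t+1)&=\varrho(Ax(t)),\label{eq:disc}\\
\dot x(t)&=-x(t)+\varrho(Ax(t)),\label{eq:cont}
\end{align}
where $A$ is a rational $N\times N$ matrix and the activation function $\varrho$ is applied to each coordinate.

The decidability of stability for systems of the form \eqref{eq:disc} was raised by Sontag \cite{Sontag}. Blondel, Bournez, Koiran and Tsitsiklis \cite{BBKT} proved that global asymptotic stability and global convergence are undecidable for the saturated linear function. Their proof uses that this function is exactly linear on one interval and exactly constant on others, so that the network can store and switch data without error. The activation functions most often used in recurrent networks, $\tanh$ and the logistic function, have neither property. To our knowledge the problem has remained open for them, and for every other analytic sigmoid. We settle it through two contributions.

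\subsubsection*{I. Emulation of Polynomial Dynamics by Networks of Fixed Size}

G\"uhring and Raslan \cite{GR} met a similar obstacle in approximation theory. They replaced the exact building blocks of ReLU networks by approximate identities, monomials and bump functions. The size of these blocks is fixed, and their accuracy is controlled by a scaling factor that is coupled to the resolution of the problem.

We apply this idea to a network that runs forever with the same weights. The distance to the equilibrium now plays the role of the scaling factor. In Proposition~\ref{prop:emul} we show that a network can follow an odd, dissipative polynomial vector field with an error of order $|Y|^D$ at the state $Y$, for any prescribed $D$. Global stability concerns all initial states, including those where the approximation is useless. We control them with an approximate identity that moves every nonzero point towards the origin.

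\subsubsection*{II. The Exact Complexity of Global Asymptotic Stability}

Let $S_1,S_2,\dots$ be a standard enumeration of the recursively enumerable subsets of $\N$. For $\varrho=\tanh$ and either model, Theorem~\ref{thm:main} reads as follows:

\emph{There is a matrix $A(\lambda)$ with entries in $\Q[\lambda]$ such that the network with weights $A(1/m)$ is globally asymptotically stable if $S_m$ is infinite, and is not even Lyapunov stable if $S_m$ is finite.}

Consequently, global asymptotic stability is $\Pi^0_2$-complete, and thus strictly harder than the halting problem. A second construction (Theorem~\ref{thm:conv}) shows that it is also undecidable whether all trajectories converge to the origin.

\subsubsection*{Related Work}

Siegelmann and Sontag \cite{SS} simulated Turing machines by saturated linear networks. Kilian and Siegelmann \cite{KS} proved universality for the standard sigmoid and deduced undecidability results. Such simulations describe the trajectory of a specially prepared initial state. They do not determine the behavior of all trajectories, which is the difficulty overcome in \cite{BBKT} for the saturated linear function; see also the survey \cite{BT}. The result of \cite{BBKT} has been transferred to ReLU controllers \cite{KordaNN} and to linear model predictive control \cite{Lofberg}. Both settings are piecewise affine.

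The closest recent results concern Arnold's stability problem for polynomial vector fields. Korda \cite{Korda} proved that Lyapunov stability is undecidable for homogeneous fields, and obtained analogous results for global asymptotic and exponential stability of non-homogeneous fields. Shevchenko, Liu and Liu \cite{SLL} proved that global asymptotic stability of homogeneous fields is $\Sigma^0_1$-complete. These theorems concern exact polynomial equations. Our networks reproduce only finitely many Taylor coefficients of such an equation, so we need a reduction in which both answers survive all perturbations of some fixed order. We therefore construct our own vector fields.

Several tools are borrowed. The approximation of monomials by finite differences appears in \cite{RT,GR} and, for $\tanh$ at the origin, in \cite{DLM}. Searching for integer zeros along a dense curve with a trigonometric penalty goes back to Richardson \cite{Richardson}, whose method was applied to dynamical systems in \cite{dCD}. Storing an accumulated output in the radial variable of a homogenized system is taken from the projective lift in \cite{Korda}. Our second construction uses the frequency discriminator of radio engineering; see \cite{RBI} for related frequency-adapting oscillators.

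\subsubsection*{Outline}

Section~\ref{sec:term} fixes the terminology, and Section~\ref{sec:upper} bounds the complexity of global asymptotic stability from above. Sections~\ref{sec:I} and~\ref{sec:II} present the two ingredients of the hardness results, which are combined in Section~\ref{sec:mainres}. The longer proofs are given in Appendices~\ref{app:emul}--\ref{app:conv}.

\section{Recurrent Neural Networks with Rational Weights: Terminology}\label{sec:term}

We write $\N=\{1,2,\dots\}$, denote the Euclidean norm by $|\cdot|$ and identify $\CC$ with $\R^2$. The letter $C$ denotes positive constants that may change from line to line. Let $\varrho$ be bounded and Lipschitz continuous with $\varrho(0)=0$. A \emph{network} is a system \eqref{eq:disc} or \eqref{eq:cont}, with integer times in the first case and real times in the second. It is
\begin{itemize}
\item \emph{Lyapunov stable} if for every $\eps>0$ there is $\delta>0$ such that $|x(0)|<\delta$ implies $|x(t)|<\eps$ for all $t\geq0$;
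\item \emph{globally convergent} if every solution tends to $0$;
\item \emph{globally asymptotically stable (GAS)} if it is Lyapunov stable and globally convergent;
\item \emph{locally asymptotically stable} if it is Lyapunov stable and all solutions starting near $0$ tend to $0$.
\end{itemize}

\subsubsection*{Undecidability}

A property of $A$ is in $\Pi^0_1$ if it has the form $\forall i\,\mathcal R(A,i)$, and in $\Pi^0_2$ if it has the form $\forall i\,\exists j\,\mathcal R(A,i,j)$, with $\mathcal R$ decidable. Hardness refers to many-one reductions. We use two classical facts.
\begin{itemize}
\item The set $\{m:S_m\text{ is infinite}\}$ is $\Pi^0_2$-complete, and $\{m:S_m=\varnothing\}$ is $\Pi^0_1$-complete \cite{Soare}.
\item By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, there is $P\in\Z[v_1,\dots,v_k]$ such that, for $(n_1,n_2)\in\Z^2$, the equation $P(n_1,\dots,n_k)=0$ is solvable in integers $n_3,\dots,n_k$ if and only if $n_1\geq 1$ and $n_2\in S_{n_1}$.
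\end{itemize}
We fix such a $P$, set
\[
P_\lambda(v):=P(v)^2+(\lambda v_1-1)^2,
\]
and let $p$ be an even upper bound for the degree of $P_\lambda$ in $v$. For $\lambda=1/m$, the second coordinates of the integer zeros of $P_\lambda$ form the set $S_m$. At all other integer points we have $P_\lambda\geq\lambda^2$.

\section{An Upper Bound for General Activation Functions}\label{sec:upper}

We begin with a standard description of global asymptotic stability. Condition (ii) below yields the upper bound, and condition (iii) is what we verify in the reductions. Fix an integer $M>\sup|\varrho|$, put $\mathcal Q:=[-M,M]^N$, and let $\varphi_t$ be the time-$t$ map of the network.

\begin{lemma}\label{lem:gas}
The following statements are equivalent:
\begin{enumerate}[(i)]
\item The network is GAS.
\item For every $\eps>0$ there is $T\in\N$ with $\max_{x\in\mathcal Q}|\varphi_T(x)|<\eps$.
\item The only bounded solution defined for all $t\leq0$ is the zero solution.
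\end{enumerate}
\end{lemma}
\begin{proof}
The cube $\mathcal Q$ is forward invariant, is entered by every solution, and contains every bounded solution defined for $t\le0$. This is immediate for \eqref{eq:disc} and follows by variation of constants for \eqref{eq:cont}. The compact sets $\varphi_t(\mathcal Q)$ decrease with $t$. By a diagonal argument, their intersection consists of the values of the bounded solutions defined for $t\leq0$. Hence (ii) and (iii) both say that this intersection is $\{0\}$.

Condition (ii) gives global convergence. Together with continuous dependence on $[0,T]$, it also gives Lyapunov stability. Conversely, assume (i) and choose an open neighborhood $\mathcal O$ of $0$ whose solutions keep norm below $\eps$. Finitely many of the open sets $\varphi_T^{-1}(\mathcal O)$, $T\in\N$, cover $\mathcal Q$, and the largest of these $T$ satisfies (ii).
\end{proof}

\begin{corollary}\label{cor:upper}
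If $\varrho$ is computable, then global asymptotic stability is a $\Pi^0_2$ property of $A$.
\end{corollary}
\begin{proof}
Given $A$ and $T$, the map $\varphi_T$ is computable and has a computable Lipschitz bound. So the maximum in (ii) can be computed to any precision, and the strict inequality is semidecidable.
\end{proof}

\section{Undecidability for Analytic Activation Functions}

We first show that networks can follow polynomial vector fields up to errors of high order. Afterwards, we describe vector fields whose stability is undecidable in spite of such errors.

\subsection{Ingredient I: Approximate Identities and Polynomials}\label{sec:I}

\begin{definition}\label{def:adm}
A bounded function $\varrho:\R\to\R$ is \emph{admissible} if
\[
\varrho(x)=\int\frac{x}{1+sx^2}\,d\mu(s)
\]
for a probability measure $\mu$ on $(0,1]$ whose moments $\mu_l:=\int s^l\,d\mu(s)$ are rational.
\end{definition}

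An admissible function is odd and $1$-Lipschitz, and $\varrho(x)=\sum_{l\geq0}(-1)^l\mu_lx^{2l+1}$ for $|x|<1$, with $\mu_0=1$ and $\mu_l>0$. The condition on the moments thus says that the Taylor coefficients are rational. The classical formulas in Table~\ref{tab:act} show that the functions listed there are admissible.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{|l|c|l|}
\hline
\textbf{Name}&\textbf{Given by}&\textbf{Representation}\\\hline
tanh&$\dfrac{e^x-e^{-x}}{e^x+e^{-x}}$&$\displaystyle\sum_{j\geq1}\frac{2s_jx}{1+s_jx^2}$, \quad $s_j=\pi^{-2}(j-\tfrac12)^{-2}$\\\hline
arctan&$\arctan x$&$\displaystyle\int_0^1\frac{x}{1+t^2x^2}\,dt$\\\hline
inverse square root unit&$\dfrac{x}{\sqrt{1+x^2}}$&$\displaystyle\frac2\pi\int_0^{\pi/2}\frac{x}{1+x^2\sin^2t}\,dt$\\\hline
\end{tabular}
\caption{Admissible activation functions. For the logistic function see Remark~\ref{rem:variants}.}\label{tab:act}
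\end{table}

Part (i) of the next lemma is a version of \cite[Section 4.2]{GR} with rational weights and an error of high order. Part (ii) provides the global control that a recurrent network needs. We write $\|H\|$ for the largest absolute value of a coefficient of a polynomial map $H$.

\begin{lemma}\label{lem:blocks}
Let $\varrho$ be admissible, $d,J\in\N$ and $D=2J+1$.
\begin{enumerate}[(i)]
\item There are a rational matrix $A_1$ and a linear map $H\mapsto B_H$ with rational coefficients, defined on the odd polynomial maps $H:\R^d\to\R^d$ of degree less than $D$, such that $\widehat H(W):=B_H\varrho(A_1W)$ satisfies
\[
|\widehat H(W)-H(W)|\leq C\|H\||W|^D\quad\text{and}\quad|\widehat H(W)|\leq C\|H\||W|\qquad\text{for all }W\in\R^d.
\]
\item There is a rational linear combination $\psi$ of $\varrho(x),\varrho(2x),\dots,\varrho(Jx)$ with $\psi(x)=x(1-\phi(x))$, where $\phi$ is even, increasing in $|x|$, and satisfies $0<\phi(x)\leq\min\{1,C|x|^{D-1}\}$ for $x\neq0$.
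\end{enumerate}
\end{lemma}
\begin{proof}
(i) The matrix $(j^{2l+1})_{0\leq l<J,\,1\leq j\leq J}$ is invertible, and the $\mu_l$ are nonzero rationals. So for each $l<J$ there are rational $c_j$ with $\sum_{j=1}^Jc_j\varrho(jx)=x^{2l+1}+O(|x|^D)$. This estimate holds on all of $\R$ because $\varrho$ is bounded. By polarization, every monomial of degree $2l+1$ in $W$ is a rational combination of $(2l+1)$-st powers of rational linear forms. We fix one such expression per monomial and extend linearly. The second estimate follows from $|\varrho(x)|\leq|x|$.

(ii) By partial fractions there are rational $\alpha_j$ with
\[
1-\prod_{j=1}^J\frac{j^2w}{1+j^2w}=\sum_{j=1}^J\frac{\alpha_j}{1+j^2w}.
\]
Put $\psi(x):=\sum_j(\alpha_j/j)\varrho(jx)$. Substituting $w=sx^2$ and integrating gives
\[
\phi(x)=\int\prod_{j=1}^J\frac{j^2sx^2}{1+j^2sx^2}\,d\mu(s),
\]
which has the stated properties.
\end{proof}

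We now specify the vector fields to be emulated and the errors that we allow.

\begin{definition}\label{def:conf}
A \emph{confining family} is a map $F_\lambda:\R^d\to\R^d$ that is polynomial in $(\lambda,Y)$ with rational coefficients, is odd in $Y$, has no linear term in $Y$, and satisfies the following condition. For some even $K\geq2$ and some $R,c_0>0$, its degree in $Y$ is at most $K+1$ and
\[
\langle F_\lambda(Y),Y\rangle\leq-c_0|Y|^{K+2}\qquad\text{for all }|Y|\geq R,\ \lambda\in[0,1].
\]
An \emph{$(\eta,D)$-solution} of $F_\lambda$ is a continuous, piecewise $C^1$ curve with
\[
|Y|\leq3R\qquad\text{and}\qquad|\dot Y-F_\lambda(Y)|\leq\eta|Y|^D.
\]
\end{definition}

Such a curve satisfies $|\dot Y|\leq C|Y|$. By Gronwall's lemma, it vanishes either identically or nowhere.

\begin{proposition}\label{prop:emul}
Let $\varrho$ be admissible, let $F_\lambda$ be a confining family, let $D\geq K+3$ be odd and let $\eta>0$. Fix one of the models \eqref{eq:disc}, \eqref{eq:cont}. Then there are $N\in\N$, $\delta,h>0$, $A_1\in\Q^{N\times d}$ and $A_2\in\Q[\lambda]^{d\times N}$ with $A_2A_1=\mathrm{Id}$ such that the following holds for all $\lambda\in[0,1]$.

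Let $x$ be a solution of the network with weights $A_1A_2(\lambda)$. Assume that $x$ is bounded and defined for $t\leq0$, or that $x$ is defined for $t\geq0$ and $|A_2x(0)|\leq\delta R$. Then there is an $(\eta,D)$-solution $Y$ of $F_\lambda$ on the same half-line with $A_2x(t)=\delta Y(ht)$ at all times $t$ of the network.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:emul}.
\end{proof}

\subsection{Ingredient II: Robust Encodings of Diophantine Equations}\label{sec:II}

The network selects an $(\eta,D)$-solution over which we have no control. The properties we need must therefore hold for all of them.

\begin{definition}
For given $\eta$ and $D$, we call $F_\lambda$
\begin{itemize}
\item \emph{robustly stable} if its only $(\eta,D)$-solution on $(-\infty,0]$ is zero;
\item \emph{robustly unstable} if there are $\eps_0>0$ and points $Y^i\to0$ such that every $(\eta,D)$-solution on $[0,\infty)$ starting at one of them satisfies $\sup_t|Y(t)|\geq\eps_0$;
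\item \emph{robustly non-convergent} if there is a point of norm at most $R$ such that every $(\eta,D)$-solution on $[0,\infty)$ starting there satisfies $\inf_t|Y(t)|>0$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:inf}
There are a confining family $F_\lambda$, an odd $D\geq K+3$ and $\eta>0$ such that $F_{1/m}$ is robustly stable if $S_m$ is infinite, and robustly unstable if $S_m$ is finite.
\end{proposition}

\begin{proposition}\label{prop:empty}
There are a confining family $F_\lambda$, an odd $D\geq K+3$ and $\eta>0$ such that $F_{1/m}$ is robustly stable if $S_m$ is empty, and robustly non-convergent otherwise.
\end{proposition}

The proofs are given in Appendices~\ref{app:inf} and~\ref{app:conv}. We describe their ideas here.

\begin{overview*}
For Proposition~\ref{prop:inf} we work in reversed time and ask whether a nonzero trajectory can stay bounded.

\textbf{Step 1:} An explicitly solvable system with a clock $\theta$ sweeps through $\R^k$. It searches for integer zeros of $P_\lambda$ whose second coordinate exceeds a threshold stored in the initial state. Each hit, and each wrong initialization, is detected by a bump function of width about $1/\theta$. Some initial state escapes detection exactly when $S_m$ is finite.

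\textbf{Step 2:} We store the state of this system in the direction of $Y$. Without detections, $|Y|$ decays like a power of $\theta$, and detections make it grow. We show that every trajectory which stays in the ball satisfies $|Y|\leq C/\theta$ for $\theta\geq1$. The emulation error is then smaller than a high power of $1/\theta$ and cannot affect the detection.

For Proposition~\ref{prop:empty} we work in forward time. A periodic signal drives filters that resonate when certain ratios of coordinates are integers. The state grows only if these integers form a zero of $P_\lambda$. In that case a feedback holds the ratios in place, and the trajectory is trapped away from the origin.
\end{overview*}

\subsection{Main Results}\label{sec:mainres}

\begin{theorem}\label{thm:main}
Let $\varrho$ be admissible and fix one of the models \eqref{eq:disc}, \eqref{eq:cont}. There are $N\in\N$ and $A\in\Q[\lambda]^{N\times N}$ such that the network with weights $A(1/m)$ is GAS if $S_m$ is infinite, and is not Lyapunov stable if $S_m$ is finite.

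In particular, for rational $N\times N$ matrices, global asymptotic stability, local asymptotic stability and Lyapunov stability are $\Pi^0_2$-hard. If $\varrho$ is computable, then global asymptotic stability is $\Pi^0_2$-complete.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:emul} to the family from Proposition~\ref{prop:inf}, and put $A:=A_1A_2$ and $\lambda=1/m$.

Let $S_m$ be infinite and let $x$ be a bounded solution defined for $t\leq0$. Robust stability gives $A_2x\equiv0$. The network equation then reads $x(t+1)=0$ or $\dot x=-x$, so that $x\equiv0$. By Lemma~\ref{lem:gas}, the network is GAS.

Let $S_m$ be finite. The initial values $x(0)=\delta A_1Y^i$ tend to zero and satisfy $A_2x(0)=\delta Y^i$. For large $i$, the associated $(\eta,D)$-solution has $\sup|Y|\geq\eps_0$. By Gronwall's lemma, $|Y|$ changes by at most a fixed factor on an interval of length $h$. Hence $\sup_t|x(t)|$ is bounded below by a positive constant independent of $i$, and the network is not Lyapunov stable.

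The remaining claims follow from Section~\ref{sec:term} and Corollary~\ref{cor:upper}.
\end{proof}

An unstable network may still be globally convergent, so this property requires the second construction.

\begin{theorem}\label{thm:conv}
Let $\varrho$ be admissible and fix one of the models \eqref{eq:disc}, \eqref{eq:cont}. There are $N\in\N$ and $A\in\Q[\lambda]^{N\times N}$ such that the network with weights $A(1/m)$ is GAS if $S_m$ is empty, and otherwise has a solution that stays bounded away from $0$. In particular, global convergence is undecidable for rational $N\times N$ matrices.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:emul} to the family from Proposition~\ref{prop:empty}. The case $S_m=\varnothing$ is treated as in the previous proof. Otherwise, let $Y^0$ witness robust non-convergence. The solution with $x(0)=\delta A_1Y^0$ satisfies $\inf_t|A_2x(t)|>0$.
\end{proof}

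\begin{remark}[Certificates]
Neither a $\Pi^0_2$-hard set nor its complement is recursively enumerable. So every sound, recursively enumerable collection of stability criteria, such as a hierarchy of matrix inequalities, misses some GAS $\tanh$-network with $N$ neurons. The same holds for criteria that certify the failure of global asymptotic stability.
\end{remark}

\begin{remark}[Logistic Networks and Echo States]\label{rem:variants}
The substitution $\tilde x=(\mathbf 1+x)/2$ turns a $\tanh$-network into a network with activation function $1/(1+e^{-x})$, weights $4A$ and bias $-2A\mathbf 1$. Both theorems therefore hold for logistic networks with rational biases, at the equilibrium $\mathbf 1/2$. Moreover, condition (iii) of Lemma~\ref{lem:gas} is the echo state property \cite{Jaeger} for the zero input. For $\tanh$-networks this property is thus $\Pi^0_2$-complete.
\end{remark}

\begin{remark}[Scope of the Results]
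The number $N$ is large, and we have not tried to minimize it. Our matrices satisfy $A^2=A\neq0$, so the origin is not hyperbolic, and the theorems say nothing about global exponential stability. Unbounded activation functions such as softplus and swish are not covered.
\end{remark}

\appendix

\section{Proof of Proposition~\ref{prop:emul} (Emulation)}\label{app:emul}

Notation introduced in an appendix is local to that appendix. Write $D=2J+1$ and let $\eps,\delta\in(0,1]$ be rational numbers to be chosen. The constants $C$ and $r_1$ below do not depend on $\eps,\delta,\lambda$.

\textbf{Step 1 (Construction):} Put $H(W):=\delta^{K+1}F_\lambda(W/\delta)$. Then $\|H\|\leq C$, the map $H$ vanishes to order three at $0$, and
\begin{equation}\label{eq:H}
|H(W)|\leq C|W|^{K+1},\qquad\langle H(W),W\rangle\leq-c_0|W|^{K+2}\qquad\text{for }|W|\geq\delta R.
\end{equation}
In continuous time we set $T:=H$.

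In discrete time, let $\Phi_t$ be the flow of $H$. For some $r_1\in(0,1]$, it is defined and satisfies $|\Phi_t(W)|\leq2|W|$ for $|W|\leq r_1$ and $0\le t\leq1$. Its time derivatives are $H_j\circ\Phi_t$, where $H_1:=H$ and $H_{j+1}:=\mathrm DH_j\,H$. Each $H_j$ is an odd polynomial that vanishes to order $2j+1$. Let $T$ be the part of degree less than $D$ of $\sum_{j=1}^{J-1}\eps^{j-1}H_j/j!$. Taylor's formula in $t$ gives
\begin{equation}\label{eq:flow}
|\Phi_\eps(W)-W-\eps T(W)|\leq C\eps|W|^D\qquad\text{for }|W|\leq r_1.
\end{equation}

In both cases $\|T\|\leq C$, and the coefficients of $T$ lie in $\Q[\lambda]$. With $\psi$ from Lemma~\ref{lem:blocks} applied to each coordinate, we define
\[
G(W):=\psi(W)+\eps\widehat T(W).
\]
After adding the rows needed for $\psi$ to $A_1$, we have $G(W)=A_2\varrho(A_1W)$ with $A_2\in\Q[\lambda]^{d\times N}$. Differentiating at $0$ gives $A_2A_1=\mathrm{Id}$. If $x$ solves the network with weights $A_1A_2$, then $W:=A_2x$ solves $W(t+1)=G(W(t))$ or $\dot W=-W+G(W)$, respectively.

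\textbf{Step 2 (Contraction outside a small ball):} We claim that $\eps$ can be chosen independently of $\delta$ and $\lambda$ such that
\begin{equation}\label{eq:contract}
|G(W)|<|W|\qquad\text{for all }|W|\geq\delta R.
\end{equation}
First let $\delta R\leq|W|\leq r_1$. We have $|\Phi_t(W)-W|\leq C|H(W)|$ for $t\leq1$, and $|\mathrm DH|\leq C|W|^2$ on the ball of radius $2|W|$. Hence $(\Phi_\eps(W)-W)/\eps=H(W)+O(|W|^2|H(W)|)$. By \eqref{eq:H}, \eqref{eq:flow} and $D\geq K+3$, it follows in both models that $\widehat T(W)=H(W)+O(|W|^{K+3})$. Since $|\psi(W)|\leq|W|$ and $\psi(W)=W+O(|W|^3)$, we obtain
\[
|G(W)|^2\leq|W|^2+\eps\left(-2c_0|W|^{K+2}+C|W|^{K+4}\right).
\]
After decreasing $r_1$, the bracket is negative.

Now let $|W|\geq r_1$. Some coordinate of $W$ has absolute value at least $|W|/\sqrt d$. Lemma~\ref{lem:blocks} therefore gives $|\psi(W)|^2\leq(1-\phi(r_1/\sqrt d)/d)|W|^2$ and $|\widehat T(W)|\leq C|W|$. So \eqref{eq:contract} holds for a sufficiently small $\eps$, which we fix.

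\textbf{Step 3 (Localization):} For small $\delta$ and $|W|\leq\delta R$ we have $|G(W)|\leq|W|+C|W|^3\leq2\delta R$. Together with \eqref{eq:contract}, this shows that the ball $\mathcal B:=\{|W|\leq2\delta R\}$ is forward invariant in both models.

Suppose that a bounded solution $W$ defined for $t\leq0$ lies outside $\mathcal B$ at some time. At all earlier times it then lies in a compact annulus, on which $|G(W)|\leq(1-c)|W|$ for some $c>0$. It therefore grows exponentially as $t\to-\infty$, a contradiction. So in both cases of the proposition $W$ stays in $\mathcal B$.

\textbf{Step 4 (Error estimate):} Let $3\delta R\leq r_1$. In continuous time, Lemma~\ref{lem:blocks} gives
\begin{equation}\label{eq:defect}
|\dot W-\eps H(W)|\leq C|W|^D.
\end{equation}
In discrete time we interpolate by
\[
W(t+s):=\Phi_{\eps s}(W(t))+s\bigl(W(t+1)-\Phi_\eps(W(t))\bigr),\qquad s\in[0,1].
\]
The last bracket is $O(|W(t)|^D)$ by \eqref{eq:flow} and Lemma~\ref{lem:blocks}. For small $\delta$ we have $|W(t+s)-W(t)|\leq|W(t)|/2$. So the interpolant satisfies $|W|\leq3\delta R$ and \eqref{eq:defect}.

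Finally, put $h:=\eps\delta^K$ and $Y(ht):=W(t)/\delta$. Then \eqref{eq:defect} becomes
\[
|\dot Y-F_\lambda(Y)|\leq C\eps^{-1}\delta^{D-K-1}|Y|^D,
\]
and the right-hand side is at most $\eta|Y|^D$ for small $\delta$.\qed

\section{Proof of Proposition~\ref{prop:inf} (Asymptotic Stability)}\label{app:inf}

\subsection{A Search for Integer Zeros}

Consider the state $X=(\theta,\xi)$ with $\theta\in\R$ and $\xi=(c,\sigma,\zeta_0,\dots,\zeta_k,z_1,\dots,z_k)\in\R^2\times\CC^{2k+1}$. Put $v_j:=\theta\re\zeta_j$ for $0\leq j\leq k$, and $v:=(v_1,\dots,v_k)$. Let $X'=f(X)$ be the polynomial system
\[
\theta'=1,\qquad c'=\sigma'=0,\qquad\zeta_j'=i(2j+1)\theta^{2j}\zeta_j,\qquad
z_j'=ic\bigl(\re\zeta_j-(2j+1)\theta^{2j+1}\im\zeta_j\bigr)z_j.
\]
The last bracket equals $v_j'$. So the solution with value $\xi^0$ at $\theta=0$ is given by
\[
\zeta_j=\zeta_j^0e^{i\theta^{2j+1}},\qquad z_j=z_j^0e^{icv_j}.
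\]
We denote it by $X=\Xi(\theta,\xi^0)$. Solving for $\xi^0$ yields a first integral $I(X)$ with $X=\Xi(\theta,I(X))$ and $|I(X)|=|\xi|$. By these formulas, the first derivatives of $\Xi$ and $I$ grow at most polynomially.

Put $\Theta:=1+\theta^2$ and define the bump $\beta(w):=\Theta/(1+\Theta w)$ for $w\geq0$. It satisfies $\beta(w)\leq1/w$, and it is of order $\theta^2$ if $w=O(\theta^{-2})$. We set
\begin{align*}
E&:=P_\lambda(v)+(v_2-\sigma-v_0^2)^2+(1+|v|^2)^p\sum_{j=1}^k|z_j-1|^2,\\
\Lambda&:=\sum_{j=0}^k\beta(|\zeta_j|^2)+\sum_{j=1}^k|z_j-1|^2\,\beta\bigl(v_j^2(v_j-1)^2\bigr)+\beta(E),\qquad b:=\frac{\Lambda^{k+3}}{\Theta}\geq0.
\end{align*}

\begin{lemma}\label{lem:search}
Let $\lambda=1/m$.
\begin{enumerate}[(i)]
\item If $S_m$ is finite, then $\int_1^\infty b(\Xi(\theta,\xi^0))\,d\theta<\infty$ for some $\xi^0$.
\item If $S_m$ is infinite, then for every $\xi^0$ there is $C>0$ with $\int_T^{2T}b(\Xi(\theta,\xi^0))\,d\theta\geq T^2/C$ for all large $T$.
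\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{ad (i):} Take $c=2\pi$, $\zeta_j^0=z_j^0=1$, and $\sigma$ such that all elements of $S_m$ are at most $\sigma-1$. It suffices to show that $\Lambda$ is bounded. The first sum is at most $k+1$. The second is bounded because $|e^{2\pi iw}-1|\leq C|w(w-1)|$ for $w\in\R$. It remains to bound $E$ from below.

Let $n\in\Z^k$ be nearest to $v$, so that $|z_j-1|\geq4|v_j-n_j|$. If $P_\lambda(n)=0$, then $v_2\leq\sigma-1/2$ and $E\geq1/4$. Otherwise,
\[
\lambda^2\leq P_\lambda(n)\leq P_\lambda(v)+C(1+|v|^2)^{p/2}|v-n|\leq E+C\sqrt E.
\]

\textbf{ad (ii):} We find an interval in $[T,2T]$ of length $T^{-2k-2}$ on which $\Lambda\geq T^2/C$. There we have $b\geq T^{2k+4}/C$, which gives the claim. If some $\zeta_j^0$ vanishes, then $\Lambda\geq\Theta$ and we are done. So let all $\zeta_j^0$ be nonzero.

Fix a target $(v_0^*,\dots,v_k^*)\in\R^{k+1}$ and let $T$ be large. Starting from $\theta_{-1}:=T$, we choose successively
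\[
\theta_j\in[\theta_{j-1},\theta_{j-1}+2\pi T^{-2j}]\quad\text{with}\quad v_j(\theta_j)=v_j^*,\qquad j=0,\dots,k.
\]
This is possible because $\zeta_j$ makes a full turn on that interval and $T|\zeta_j^0|>|v_j^*|$. For $\theta\in[\theta_k,\theta_k+T^{-2k-2}]$ we have $|\theta-\theta_j|\leq CT^{-2j-2}$, and $|v_j'|\leq CT^{2j+1}$ on $[T,2T]$. Hence $|v_j-v_j^*|\leq C/T$ on this interval for every $j$. We now choose the target.

Suppose that $z_j^0e^{icw}\neq1$ for some $j$ and some $w\in\{0,1\}$. We take $v_j^*=w$. Then the $j$-th term of the second sum in $\Lambda$ is at least $T^2/C$ on the interval.

Otherwise all $z_j^0$ equal $1$ and $e^{ic}=1$, so that $z_j=1$ whenever $v_j\in\Z$. Since $S_m$ is infinite, $P_\lambda$ has an integer zero $n$ with $n_2\geq\sigma$. We take the target $(\sqrt{n_2-\sigma},n)$. With $z_j=e^{icv_j}$, the quantity $E$ is a smooth nonnegative function of $(v_0,v)$ that vanishes at the target. Thus $E\leq CT^{-2}$ and $\beta(E)\geq T^2/C$ on the interval.
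\end{proof}

\subsection{The Vector Field}

There is a polynomial $q(\lambda,X)\geq1$, divisible by $\Theta$, such that $qb$ is a polynomial. Let $\ell$ be an even integer that exceeds the degrees in $X$ of $qf$ and $qb$ by at least two, and put $g:=b-2\ell\theta/\Theta$. For $Y=(a,y)$, with $a\in\R$ and $y$ of the same dimension as $X$, define
\[
U(Y):=a^{\ell+1}(qf)(y/a),\qquad\Gamma(Y):=a^\ell(qg)(y/a).
\]
These are homogeneous polynomials of degrees $\ell+1$ and $\ell$, and both are divisible by $a^2$. With $r:=|Y|$ and $K:=\ell+2$ we set
\[
F_\lambda(Y):=-(0,U(Y))-\bigl(\Gamma(Y)+r^K\bigr)Y.
\]
This is a confining family for large $R$, because $\langle F_\lambda(Y),Y\rangle\leq Cr^K-r^{K+2}$.

Write $\jX:=(1+|X|^2)^{1/2}$. Choose $\alpha\in\N$ such that $g$, $\nabla b$, $\mathrm DI$ and $\mathrm D\Xi$ are bounded by $C\langle\cdot\rangle^\alpha$, uniformly in $\lambda\in[0,1]$. Fix an odd $D\geq2\ell+3\alpha+6$. The constants $\chi_0$ and $\eta$ are chosen in Steps 1 and 2 below, independently of $\lambda$. In these two steps a dot denotes the derivative \emph{in reversed time} along a nonzero $(\eta,D)$-solution.

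\textbf{Step 1 (Directions near $a=0$):} Put $\chi:=a/r^2$. Divisibility by $a^2$ gives $|\Gamma|\leq C\chi^2r^K$ and $|U|\leq C\chi^2r^{K+1}$. Since $r\leq3R$ and $D\geq K+2$, we get
\[
\dot r=r^{K+1}\bigl(1+O(\chi^2+\eta)\bigr),\qquad
\dot\chi=r^K\Bigl(-\chi\bigl(1+O(\chi^2+\eta)\bigr)+O(\eta)\Bigr).
\]
We first choose $\chi_0\in(0,1)$ small and then $\eta$ small. Then $\chi\dot\chi<0$ for $|\chi|=\chi_0$, and $\dot r\geq r^{K+1}/2$ for $|\chi|\leq\chi_0$. A curve that meets $\{|\chi|\leq\chi_0\}$ therefore stays in this set in reversed time, until it leaves the ball of radius $3R$. Consequently, every nonzero $(\eta,D)$-solution on $(-\infty,0]$ satisfies at all times
\begin{equation}\label{eq:good}
|a|\geq\chi_0r^2.
\end{equation}

\textbf{Step 2 (Comparison with the exact search):} Consider a time interval on which \eqref{eq:good} holds, and put $X:=y/a$. Then $r=|a|\jX$, and \eqref{eq:good} reads $r\jX\leq1/\chi_0$. In the new time $s$ with $\dot s=a^\ell q(X)$, we have
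\[
\frac{dX}{ds}=f(X)+e_1,\qquad\frac{d\log|a|}{ds}=g(X)+\frac{a^2\jX^{\ell+2}}{q(X)}+e_2,
\]
where
\[
|e_1|,|e_2|\leq\frac{\eta r^D\jX}{|a|^{\ell+1}}=\eta r^{D-\ell-1}\jX^{\ell+2}\leq\eta\chi_0^{-D}\jX^{-3\alpha-3}.
\]
We require $\eta\leq\chi_0^D/2$. Then $d\theta/ds\in[\frac12,\frac32]$, so $\theta$ can serve as the independent variable. Put $u:=|a|\Theta^\ell$. As $I$ is a first integral of $f$ and $\jX^2\geq\Theta$, we obtain
\begin{equation}\label{eq:drift}
\Bigl|\frac{dI(X)}{d\theta}\Bigr|\leq C\Theta^{-\alpha-3/2},\qquad
\frac{d\log u}{d\theta}=b(X)+\omega+O(\Theta^{-1}),\qquad0\leq\omega\leq2a^2\jX^{\ell+2}.
\end{equation}
Suppose in addition that, for some $\xi^0$,
\begin{equation}\label{eq:tail}
\theta\geq1\qquad\text{and}\qquad|I(X)-\xi^0|\leq C\theta^{-2\alpha-2}.
\end{equation}
Then, with constants that depend on $\xi^0$, we have $\jX\leq C\theta$ and $|X-\Xi(\theta,\xi^0)|\leq C\theta^{-\alpha-2}$. The bound on $\nabla b$ now gives
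\begin{equation}\label{eq:key}
\frac{d\log u}{d\theta}=b(\Xi(\theta,\xi^0))+\omega+O(\theta^{-2}).
\end{equation}

\subsection{Conclusion of the Proof}

\textbf{Step 3 ($S_m$ is infinite):} Suppose that there is a nonzero $(\eta,D)$-solution on $(-\infty,0]$. By Step 1, the estimates \eqref{eq:drift} hold along all of it, and $\theta$ increases in reversed time. If $\theta$ stayed bounded, then by \eqref{eq:drift} the quantity $|a|$ would be bounded below. So would $\dot s$, which forces $\theta\to\infty$. Hence $\theta\to\infty$ in any case.

By \eqref{eq:drift}, $I(X)$ converges to some $\xi^0$, and \eqref{eq:tail} holds for large $\theta$. We integrate \eqref{eq:key} and use $b,\omega\geq0$ together with Lemma~\ref{lem:search}(ii). This gives $\log u\geq T^2/C-C$ at $\theta=2T$ for all large $T$, which contradicts $u\leq3R\,\Theta^\ell$. So $F_{1/m}$ is robustly stable.

\textbf{Step 4 ($S_m$ is finite):} Take $\xi^0$ from Lemma~\ref{lem:search}(i). For a small $u_0>0$ and $T>1$, consider the initial values
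\[
Y^T:=u_0(1+T^2)^{-\ell}\bigl(1,\Xi(T,\xi^0)\bigr),
\]
which tend to $0$ as $T\to\infty$. We follow an $(\eta,D)$-solution from $Y^T$ in forward time as long as $\theta\geq1$, $u\leq1$ and \eqref{eq:good} hold. During this time $\theta$ decreases from $T$. Since $I(X)=\xi^0$ at $\theta=T$, estimate \eqref{eq:drift} implies \eqref{eq:tail} with a constant independent of $T$ and $u_0$. Moreover, $\omega\leq Cu^2\theta^{2-3\ell}\leq C\theta^{-2}$. Integrating \eqref{eq:key}, we find $C_*\geq1$, independent of $T$ and $u_0$, with
\[
u_0/C_*\leq u\leq C_*u_0\qquad\text{and}\qquad r^2/|a|=|a|\jX^2\leq C_*u_0.
\]
Fix $u_0<1/C_*$. Then $u\leq1$ and \eqref{eq:good} hold strictly, at the initial value and afterwards, and so they persist until $\theta=1$. This value is reached in finite time because $|a|$ is bounded below for $\theta\in[1,T]$. At that time $|Y|\geq|a|\geq2^{-\ell}u_0/C_*$. So $F_{1/m}$ is robustly unstable.\qed

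\section{Proof of Proposition~\ref{prop:empty} (Global Convergence)}\label{app:conv}

\subsection{The Vector Field}

The state is $Y=(y,z)$, where $y=(a,u,\zeta,\xi)\in\R\times\R^k\times\CC^2$ and $z=(z_{j,\pm})_{1\leq j\leq k}\in\CC^{2k}$. For a rational $\tau\in(0,1]$ let $Q:=\tau(\lambda^2/2-P_\lambda)$. For $\lambda=1/m$, an integer point $n$ satisfies $Q(n)>0$ exactly if $P_\lambda(n)=0$. We set
\begin{gather*}
r:=|y|,\qquad\gamma:=r^{p+8},\qquad\beta:=\gamma^3r,\qquad\nu:=\gamma\beta^{4k}r^{p+4},\qquad\omega_{j,\pm}:=au_j\pm\gamma,\\
h:=a^{p+2}Q(u/a),\qquad G:=\gamma h\prod_{j,\pm}|z_{j,\pm}|^2,\qquad g:=G-\nu.
\end{gather*}
Let $F^0$ be the vector field
\[
\dot y=\Omega(y)+gy+f,\qquad\dot z_{j,\pm}=(i\omega_{j,\pm}-\gamma)z_{j,\pm}+\gamma^4\xi.
\]
Here $\Omega(y):=(0,0,ia^2\zeta,ia(\re\zeta)\xi)$ generates the periodic signal, and the feedback $f$ has the components
\[
f_a=0,\qquad f_{u_j}=\frac{\nu r^2}{\beta^2}\,a\bigl(|z_{j,+}|^2-|z_{j,-}|^2\bigr),\qquad
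f_\zeta=\nu(a^2-|\zeta|^2)\zeta,\qquad f_\xi=\nu(a^2-|\xi|^2)\xi.
\]
Only nonnegative even powers of $r$ occur in $F^0$, and $F^0$ is an odd polynomial field without linear term. We put
\[
F_\lambda(Y):=F^0(Y)-L|Y|^KY,\qquad D:=K+3,\qquad\eta:=1.
\]
The parameters are chosen in the following order. First, $K>\deg F^0$ is even and so large that $r^K\leq\nu\gamma r$ for $r\leq1$. Next, $R\leq1/3$ is chosen in Section~\ref{app:empty}, uniformly in $\tau$, $\lambda$ and $L\geq1$. Then $L\in\N$ is taken so large that the family is confining for all $\tau\leq1$. Finally, $\tau$ is chosen in Section~\ref{app:nonempty}, independently of $m$.

\subsection{The Response of the Filters}

We drop the index $(j,\pm)$ where it plays no role. The flow of $\Omega$ preserves $a$, $u$ and $r$, and its last component is
\[
\xi^y(t)=\xi\exp\Bigl(ia\int_0^t\re(e^{ia^2s}\zeta)\,ds\Bigr).
\]
Define $Z=(Z_{j,\pm})$ by $Z(0):=0$ and
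\[
Z_{j,\pm}(y):=\gamma^4\int_0^\infty e^{(i\omega_{j,\pm}-\gamma)t}\xi^y(-t)\,dt\qquad\text{for }0<r\leq1.
\]
The derivatives of the integrand with respect to $y$ are bounded by $C(1+t)^2e^{-\gamma t}$. Hence $Z$ is $C^1$, with
\[
|Z_{j,\pm}|\leq\beta\qquad\text{and}\qquad|\mathrm DZ|\leq C\gamma.
\]
Along the flow of $\Omega$, the function $Z$ solves the equation for $z$. So the deviation $w:=z-Z(y)$ evolves under $F^0$ by
\begin{equation}\label{eq:w}
\dot w=(i\omega-\gamma)w-\mathrm DZ\,(gy+f).
\end{equation}

For $a\neq0$, the Jacobi--Anger expansion gives $\xi^y(t)=\sum_{l\in\Z}c_le^{ila^2t}$ with $|c_l|=|\xi|\,|J_l(|\zeta/a|)|$ and $\sum_l|c_l|^2=|\xi|^2$. Here $J_l$ is the Bessel function. It satisfies $|J_l|,|J_l'|\leq1$, and its alternating power series shows that $J_l(1)\neq0$. We obtain
\begin{equation}\label{eq:fourier}
Z_{j,\pm}=\gamma^4\sum_{l\in\Z}\frac{c_l}{\gamma+i(la^2-\omega_{j,\pm})}.
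\end{equation}
By the Cauchy--Schwarz inequality and $\sum_l(l-s)^{-2}=\pi^2/\sin^2(\pi s)$, it follows that $\operatorname{dist}(\omega_{j,\pm},a^2\Z)|Z_{j,\pm}|\leq2\gamma\beta$. Therefore
\begin{equation}\label{eq:off}
|a|\operatorname{dist}(u_j,a\Z)\,|Z_{j,\pm}|\leq3\gamma\beta.
\end{equation}

\subsection{The Case $S_m=\varnothing$}\label{app:empty}

Let $|Y|\leq1$, and denote positive parts by a subscript $+$. The polynomial $a^pQ(u/a)$ is Lipschitz on bounded sets and nonpositive for $u\in a\Z^k$. Hence $h_+\leq Ca^2\max_j\operatorname{dist}(u_j,a\Z)$, and \eqref{eq:off} yields $h_+\prod|Z_{j,\pm}|^2\leq C\gamma\beta^{4k}$. We also have $\prod|z_{j,\pm}|^2\leq C\prod|Z_{j,\pm}|^2+C|w|^2$ and $\nu\leq\gamma\beta^2$. Consequently,
\begin{equation}\label{eq:Gf}
G_+\leq C\nu r^4+C\gamma|w|^2,\qquad|f|\leq C\nu r^3+C\gamma r|w|^2.
\end{equation}
Consider $V:=r^2+|w|^2$ on the ball $|Y|\leq3R$. For small $R$ we have $|w||\mathrm DZ|\leq r/2$. Using \eqref{eq:w}, the inequality $g+|g|/2\leq\frac32G_+-\nu/2$ and \eqref{eq:Gf}, we get for small $R$
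\begin{align*}
\tfrac12\langle\nabla V,F^0\rangle&\leq\bigl(g+\tfrac12|g|\bigr)r^2+2r|f|-\gamma|w|^2\\
&\leq-\nu r^2\bigl(\tfrac12-Cr^2\bigr)-\gamma|w|^2(1-Cr^2)\leq0.
\end{align*}
Moreover, $\nabla V=2Y+O(|Y|^2)$. After decreasing $R$ once more, $V$ is comparable to $|Y|^2$, and every $(1,D)$-solution satisfies
\[
\dot V\leq-L|Y|^{K+2}+3|Y|^{K+4}\leq-\tfrac12|Y|^{K+2}.
\]
Along a nonzero $(1,D)$-solution on $(-\infty,0]$, the function $V$ would thus be unbounded. So $F_{1/m}$ is robustly stable.

\subsection{The Case $S_m\neq\varnothing$}\label{app:nonempty}

Let $n$ be an integer zero of $P_\lambda$. Put
\[
M:=(3+|n|^2)^{1/2},\qquad B_j:=|J_{n_j}(1)|,\qquad\kappa:=Q(n)M^{-p-2}\prod_{j=1}^k(B_j/M)^4\in(0,\tau],
\]
and define the detunings $\Delta_j:=(au_j-n_ja^2)/\gamma$. Let $\mathcal K$ be the set of states with
\[
0<r^2\leq\kappa,\qquad a\geq\frac r{2M},\qquad|\Delta_j|\leq1,\qquad
\Bigl|\frac{|\zeta|^2}{a^2}-1\Bigr|\leq\kappa,\qquad\Bigl|\frac{|\xi|^2}{a^2}-1\Bigr|\leq\kappa,\qquad|w|\leq\gamma\beta.
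\]
For all small $a>0$, it contains the point with $u=an$, $\zeta=\xi=a$ and $z=Z(y)$. We show that no $(1,D)$-solution leaves $\mathcal K$. Below, $o(1)$ denotes quantities that tend to zero as $\tau\to0$, uniformly in $m$, $n$ and the point of $\mathcal K$. The constants $C$ are uniform in the same sense. In particular, $r=o(1)$.

\textbf{Step 1 (Estimates on $\mathcal K$):} Since $r^2\leq\kappa$, we have
\[
|u_j/a-n_j|\leq\gamma/a^2\leq4M^2\kappa r^{p+4}=o(1)\cdot\min\{B_j,Q(n)M^{-p}\}.
\]
It follows that $a=(1+o(1))r/M$ and $Q(u/a)=(1+o(1))Q(n)$. In particular, the constraint $a\geq r/(2M)$ is never active. We also record that
\begin{equation}\label{eq:lower}
a^2\geq a^2(B_j/M)^2\geq r^2\kappa/4\geq r^4/4.
\end{equation}

Because $\kappa\leq\tau B_j$, the coefficient in \eqref{eq:fourier} with $l=n_j$ satisfies $|c_{n_j}|=(1+o(1))aB_j$. For $l\neq n_j$ we have $|la^2-\omega_{j,\pm}|\geq|l-n_j|a^2/2$. By Cauchy--Schwarz, these terms contribute at most $C\gamma^4/a=o(1)\gamma^3aB_j$. Likewise, $|w|\leq\gamma^4r=o(1)\gamma^3aB_j$. Hence
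\begin{equation}\label{eq:z}
|z_{j,\pm}|^2=(1+o(1))\frac{\beta^2(B_j/M)^2}{1+(\Delta_j\pm1)^2}.
\end{equation}
For each $j$, the product of the two denominators is $4+\Delta_j^4\in[4,5]$. So for small $\tau$,
\begin{equation}\label{eq:G}
6^{-k}\frac{\kappa}{r^2}\leq\frac G\nu\leq\frac{\kappa}{3r^2},\qquad\text{and in particular}\qquad-\nu\leq g\leq\frac{\nu}{r^2}.
\end{equation}
Furthermore, $|f|\leq C\nu r^3$ and $|Y|\leq2r$. By the choice of $K$, a $(1,D)$-solution satisfies in $\mathcal K$, for small $\tau$,
\[
|\dot Y-F^0(Y)|\leq(L+1)(2r)^{K+1}\leq\nu\gamma r.
\]

\textbf{Step 2 (The boundary of $\mathcal K$):} We check that such a curve moves strictly inwards whenever a constraint is active.
\begin{itemize}
\item \emph{Radius.} We have $\dot r/r=g+O(\nu r^2)$. By \eqref{eq:G}, $\dot r<0$ if $r^2=\kappa$, and $\dot r>0$ if $r^2\leq6^{-k}\kappa/2$.

\item \emph{Amplitudes.} Using $a\geq r^2/2$, we find
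\[
\frac d{dt}\log\frac{|\zeta|^2}{a^2}=2\nu(a^2-|\zeta|^2)+O(\nu\gamma/r).
\]
If the constraint is active, the first term points inwards and has size $2\nu a^2\kappa\geq\nu r^6/2$. So it dominates the second. The same argument applies to $\xi$.

\item \emph{Filters.} If $|w|=\gamma\beta$, then \eqref{eq:w} and Step 1 give
\[
\frac d{dt}\log|w|\leq-\gamma+\frac{C\gamma\nu}{r|w|}=-(1+o(1))\gamma.
\]
On the other hand, $\gamma\beta$ is a fixed power of $r$, so that $\frac d{dt}\log(\gamma\beta)\geq-C\nu=-o(1)\gamma$.

\item \emph{Detunings.} Since $\dot\gamma/\gamma=(p+8)\dot r/r$, we have
\[
\dot\Delta_j=-(p+6)g\Delta_j+\frac{\nu r^2a^2}{\gamma\beta^2}\bigl(|z_{j,+}|^2-|z_{j,-}|^2\bigr)+O(\nu r^2).
\]
For $|\Delta_j|=1$, the bracket equals $-(\frac45+o(1))\Delta_j\beta^2(B_j/M)^2$ by \eqref{eq:z}. With $g\geq-\nu$ and \eqref{eq:lower}, we obtain
\[
\Delta_j\dot\Delta_j\leq C\nu-\frac{\nu r^6}{8\gamma}=\nu\Bigl(C-\frac1{8r^{p+2}}\Bigr)<0.
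\]
\end{itemize}

\textbf{Step 3 (Conclusion):} Fix a rational $\tau$ so small that all of these estimates hold. While a $(1,D)$-solution starting in $\mathcal K$ remains there, it satisfies $r^2\geq\min\{r(0)^2,6^{-k}\kappa/2\}$, and so it stays in a compact subset of $\mathcal K$. At a first exit time, every active constraint would have a strictly inward right derivative, which is impossible. The solution therefore remains in $\mathcal K$ and bounded away from zero. So $F_{1/m}$ is robustly non-convergent.\qed

\begin{thebibliography}{99}
\small
\bibitem{BBKT} V.~D. Blondel, O.~Bournez, P.~Koiran, and J.~N. Tsitsiklis. The stability of saturated linear dynamical systems is undecidable. \emph{J. Comput. System Sci.}, 62:442--462, 2001.
\bibitem{BT} V.~D. Blondel and J.~N. Tsitsiklis. A survey of computational complexity results in systems and control. \emph{Automatica}, 36:1249--1274, 2000.
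\bibitem{dCD} N.~C.~A. da Costa and F.~A. Doria. Undecidability and incompleteness in classical mechanics. \emph{Internat. J. Theoret. Phys.}, 30, 1991.
\bibitem{DLM} T.~De Ryck, S.~Lanthaler, and S.~Mishra. On the approximation of functions by tanh neural networks. \emph{Neural Networks}, 143, 2021.
\bibitem{FT} M.~Forti and A.~Tesi. New conditions for global stability of neural networks with application to linear and quadratic programming problems. \emph{IEEE Trans. Circuits Systems I}, 42, 1995.
\bibitem{GR} I.~G\"uhring and M.~Raslan. Approximation rates for neural networks with encodable weights in smoothness spaces. \emph{Neural Networks}, 134, 2021. arXiv:2006.16822.
\bibitem{Jaeger} H.~Jaeger. The ``echo state'' approach to analysing and training recurrent neural networks. GMD Report 148, 2001.
\bibitem{KS} J.~Kilian and H.~T. Siegelmann. The dynamic universality of sigmoidal neural networks. \emph{Inform. and Comput.}, 128:48--56, 1996.
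\bibitem{KordaNN} M.~Korda. Stability and performance verification of dynamical systems controlled by neural networks: algorithms and complexity. \emph{IEEE Control Syst. Lett.}, 6, 2022.
\bibitem{Korda} M.~Korda. Lyapunov stability of polynomial vector fields is undecidable. arXiv:2609.22058, 2026.
\bibitem{Lofberg} J.~L\"ofberg. The global asymptotic stability problem for linear MPC is undecidable. arXiv:2609.09930, 2026.
\bibitem{Mat} Yu.~V. Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.
\bibitem{Richardson} D.~Richardson. Some undecidable problems involving elementary functions of a real variable. \emph{J. Symbolic Logic}, 33:514--520, 1968.
\bibitem{RBI} L.~Righetti, J.~Buchli, and A.~J. Ijspeert. Dynamic Hebbian learning in adaptive frequency oscillators. \emph{Physica D}, 216, 2006.
\bibitem{RT} D.~Rolnick and M.~Tegmark. The power of deeper networks for expressing natural functions. In \emph{ICLR}, 2018.
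\bibitem{SLL} I.~O. Shevchenko, J.~Liu, and X.~Liu. Global asymptotic stability of homogeneous polynomial vector fields is undecidable. arXiv:2610.12434, 2026.
\bibitem{SS} H.~T. Siegelmann and E.~D. Sontag. On the computational power of neural nets. \emph{J. Comput. System Sci.}, 50:132--150, 1995.
\bibitem{Soare} R.~I. Soare. \emph{Recursively Enumerable Sets and Degrees}. Springer, 1987.
\bibitem{Sontag} E.~D. Sontag. From linear to nonlinear: some complexity comparisons. In \emph{Proc. 34th IEEE Conference on Decision and Control}, 1995.
\bibitem{ZWL} H.~Zhang, Z.~Wang, and D.~Liu. A comprehensive review of stability analysis of continuous-time recurrent neural networks. \emph{IEEE Trans. Neural Netw. Learn. Syst.}, 25, 2014.
\end{thebibliography}

\end{document}
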